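\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{result}[thm]{Result}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\PG}{PG}

\title{A short proof of Heering's theorem on cocliques\\ of $(n-1,n)$-flags in $\PG(2n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\geq 3$ and large $q$, Heering determined the largest cocliques of the Kneser graph on $(n-1,n)$-flags of $\PG(2n,q)$ and proved a stability theorem conjectured by D'haeseleer, Metsch and Werner. We give a short proof of the full theorem. The Erd\H{o}s matching theorem for vector spaces, and the long count that accompanies it, are replaced by the choice of a basis among the Pl\"ucker vectors of the coclique.
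\end{abstract}

\noindent\textbf{Keywords:} Erd\H{o}s--Ko--Rado, Kneser graph, flag, coclique, exterior algebra\\
\textbf{MSC (2020):} 05C69, 51E20, 05C35

\section{Introduction}

Fix $n\geq 3$. Dimensions of subspaces of $\PG(2n,q)$ are projective, and an \emph{$i$-space} is a subspace of dimension $i$. By a \emph{flag} we mean a pair $(A,B)$ in which $B$ is an $n$-space of $\PG(2n,q)$ and $A$ is an $(n-1)$-space of $B$. The Kneser graph $\Gamma_{2n}$ is defined on the set of flags. It joins $(A,B)$ to $(A',B')$ when they are \emph{opposite}, meaning that $A$ is skew to $B'$ and $A'$ is skew to $B$.

Describing the large cocliques of this graph is a problem of Erd\H{o}s--Ko--Rado type. Blokhuis and Brouwer \cite{BB} treated line-plane flags of $\PG(4,q)$, and Metsch and Werner \cite{MW} treated plane-solid flags of $\PG(6,q)$. D'haeseleer, Metsch and Werner \cite{DMW} conjectured a stability theorem for all $n$. Heering \cite{H} proved it, and showed that for large $q$ the largest cocliques are the following ones, which go back to \cite{BB}.

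\begin{example}\label{E:main}
\begin{enumerate}[(a)]
\item Choose a hyperplane $H$, and a point or $(2n-2)$-space $X$ of $H$. Take the flags $(A,B)$ with $B\subseteq H$, together with those for which $A$ lies in $H$ and is incident with $X$.
\item Dually, choose a point $P$, and a hyperplane or line $X$ on $P$. Take the flags $(A,B)$ with $P\in A$, together with those for which $B$ contains $P$ and is incident with $X$.
\end{enumerate}
\end{example}

The set in (a) is a coclique, because every $(n-1)$-space of $H$ meets every $n$-space of $H$, and two $(n-1)$-spaces of $H$ that are incident with $X$ meet each other.

We write $\Gauss{b}{a}$ for the Gaussian coefficient, a polynomial in $q$ of degree $a(b-a)$, and put $[b]=\Gauss{b}{1}$. Constants implied by $\OO$ depend only on $n$. There are $\Gauss{2n}{n-1}[n+1]$ flags with $B\subseteq H$. Each $(n-1)$-space of $H$ lies on $q^n$ further flags, and $\Gauss{2n-1}{n-1}$ of these spaces are incident with $X$. This gives the size in part (a) of the theorem below. For part (b), put
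\[
f(3,q)=q^5+2q^4+3q^3+2q^2+q+1,\qquad f(n,q)=3[n]\Gauss{2n-2}{n-2}\quad (n\geq 4).
\]

\begin{thm}[Heering \cite{H}]\label{T:main}
Let $n\geq 3$ and let $q$ be sufficiently large in terms of $n$. Every maximal coclique $\F$ of $\Gamma_{2n}$ satisfies exactly one of the following.
\begin{enumerate}[(a)]
\item $\F$ is a coclique from Example~\ref{E:main}, and $|\F|=\Gauss{2n}{n-1}[n+1]+\Gauss{2n-1}{n-1}q^n$.
\item $\F$ contains all flags $(A,B)$ with $B\subseteq H$ for some hyperplane $H$, or all flags $(A,B)$ with $P\in A$ for some point $P$, and $|\F|\leq\Gauss{2n}{n-1}[n+1]+f(n,q)q^n$.
\item $|\F|=\OO(q^{n^2+n-2})$.
\end{enumerate}
\end{thm}

The main work in \cite{H} is to bound the number of flags whose two members are both yellow, in the sense of Section~\ref{S:colors}. There, Ihringer's Erd\H{o}s matching theorem \cite{I21} supplies $n+1$ pairwise skew $(n-1)$-spaces, and a long count bounds the number of $n$-spaces that meet them all. Our observation is that both steps can be dropped if these test subspaces are chosen differently. We take subspaces of the coclique whose Pl\"ucker vectors form a basis of the span of all of them. No yellow subspace meets all of these test subspaces, so nothing is left to count.

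We also replace the Hilton--Milner theorem for $\PG(2n,q)$ by a few lines of counting. The only theorem quoted in the proof is Result~\ref{R:HM}, which consists of the two published bounds that define $f(n,q)$. As in \cite{H}, it serves to separate (a) from (b). Our proof of the conjecture from \cite{DMW} does not need it.

The remaining ideas are not new. The two colors come from \cite{BB,H}. Lemmas~\ref{L:point}, \ref{L:redmeet} and~\ref{L:skew} and Proposition~\ref{P:many} are short arguments from \cite{H}, with forerunners in \cite{MW}, and we prove them again here. The use of exterior powers in Lemma~\ref{L:basis} is the method of Lov\'asz \cite{L}.

As noted in \cite{H}, Theorem~\ref{T:main} and the main theorem of \cite{DMW} have the following consequence.

\begin{cor}
If $q$ is sufficiently large in terms of $n$, then $\chi(\Gamma_{2n})=[n+2]-q$.
\end{cor}

\section{Red and yellow subspaces}\label{S:colors}

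From now on $\F$ is a coclique of $\Gamma_{2n}$ that is maximal under inclusion.

\begin{notation}
Let $\cA$ and $\cB$ be the sets of $(n-1)$-spaces and of $n$-spaces that appear in flags of $\F$. An $(n-1)$-space is \emph{red} if it meets every member of $\cB$. An $n$-space is \emph{red} if it meets every member of $\cA$. The members of $\cA\cup\cB$ that are not red are \emph{yellow}.
\end{notation}

A flag with a red member is opposite to no flag of $\F$. By maximality, \emph{all $[n+1]$ flags on a red subspace belong to $\F$}. A duality of $\PG(2n,q)$ interchanges $(n-1)$-spaces with $n$-spaces and preserves skewness between them. So every statement below may be dualized.

\begin{lemma}\label{L:point}
If $(A,B),(A',B')\in\F$ and $A'\cap B=\emptyset$, then $B\cap B'$ is a point of $A$. In particular, a yellow $n$-space lies in at most $[n]$ flags of $\F$.
\end{lemma}

\begin{proof}
The subspace $B\cap B'$ of $B'$ misses the hyperplane $A'$ of $B'$, so it has at most one point. It contains $A\cap B'$, which is non-empty since the flags are not opposite. This proves the first claim.

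If $B$ is yellow, fix $(A',B')\in\F$ with $A'\cap B=\emptyset$. Then every $A$ with $(A,B)\in\F$ is one of the $[n]$ hyperplanes of $B$ on the point $B\cap B'$.
\end{proof}

\begin{lemma}\label{L:redmeet}
No two red $(n-1)$-spaces are skew.
\end{lemma}

\begin{proof}
Suppose that $A$ and $A'$ are red and skew, and take a point $Q$ outside the hyperplane $\langle A,A'\rangle$. Then $\langle A,Q\rangle$ belongs to $\cB$, because $A$ is red. But it is skew to the red space $A'$, a contradiction.
\end{proof}

In the next proof, the case $t=0$ is as in \cite{H}. The case $t\geq1$ is the usual covering number argument, see for example \cite{HM}.

\begin{lemma}\label{L:red}
If no point lies on all members of $\cB$, then there are $\OO(q^{n^2-2})$ red $(n-1)$-spaces. Dually, if no hyperplane contains all members of $\cA$, then there are $\OO(q^{n^2-2})$ red $n$-spaces.
\end{lemma}

\begin{proof}
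We prove the first claim, and may assume that a red $(n-1)$-space exists. Let $T$ be a subspace of smallest dimension $t$ that meets all red $(n-1)$-spaces. Then $0\leq t\leq n-1$ by Lemma~\ref{L:redmeet}.

If $t=0$, choose $B\in\cB$ not containing the point $T$. Every red $(n-1)$-space contains one of the $[n+1]$ lines that join $T$ to a point of $B$. So their number is at most $[n+1]\Gauss{2n-1}{n-2}$, which has degree $n+(n-2)(n+1)=n^2-2$.

Now let $t\geq 1$. For $s=0,\dots,t$ we construct a list of at most $[t+1][n]^s$ subspaces of dimension $s$ such that every red $(n-1)$-space contains one of them. For $s=0$, list the points of $T$. If $S$ is a listed subspace of dimension $s<t$, then by minimality of $t$ some red $(n-1)$-space $A$ is skew to $S$. Every red $(n-1)$-space on $S$ meets $A$ by Lemma~\ref{L:redmeet}. So we obtain the next list by replacing each $S$ with the $[n]$ subspaces $\langle S,Q\rangle$, $Q\in A$. The last list shows that there are at most
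\[
[t+1]\,[n]^t\,\Gauss{2n-t}{n-1-t}
\]
red $(n-1)$-spaces. This has degree $t+t(n-1)+(n-1-t)(n+1)=n^2-1-t\leq n^2-2$.
\end{proof}

\section{Cocliques with many red subspaces}

By Lemma~\ref{L:red} and duality, the case of many red subspaces reduces to the case in which all members of $\cA$ lie in a hyperplane. Here we use the known bounds for intersecting families in that hyperplane.

\begin{result}[{\cite[Theorem 6.1]{BBS} for $n=3$, \cite[Theorem 6]{I19} for $n\geq4$}]\label{R:HM}
Let $q\geq4$, and let $\cC$ be a set of $(n-1)$-spaces of $\PG(2n-1,q)$, any two of which meet. If its members have no common point and lie in no common hyperplane, then $|\cC|\leq f(n,q)$.
\end{result}

\begin{prop}\label{P:many}
If $q\geq 4$ and some hyperplane $H$ contains all members of $\cA$, then $\F$ satisfies (a) or (b) of Theorem~\ref{T:main}.
\end{prop}

\begin{proof}
Every $n$-space of $H$ is red, so $\F$ contains all flags $(A,B)$ with $B\subseteq H$. Let $\cC$ be the set of $(n-1)$-spaces in the other flags of $\F$. Then
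\[
|\F|\leq\Gauss{2n}{n-1}[n+1]+|\cC|\,q^n .
\]
If $(A,B)$ and $(A',B')$ are two of these other flags, then $B\cap H=A$ and $B'\cap H=A'$. Hence $A\cap B'=A\cap A'=A'\cap B$. As the flags are not opposite, any two members of $\cC$ meet.

If some point or $(2n-2)$-space of $H$ is incident with all members of $\cC$, then $\F$ is contained in a coclique from Example~\ref{E:main}(a), and equals it by maximality. Otherwise Result~\ref{R:HM} gives $|\cC|\leq f(n,q)$.
\end{proof}

\section{Cocliques with few red subspaces}

It remains to count the flags without a red member. The key point is that a bounded number of members of $\cB$ suffices to decide whether an $(n-1)$-space is red.

\begin{lemma}\label{L:basis}
There are $B_1,\dots,B_m\in\cB$ with $m\leq\binom{2n+1}{n}$ such that every yellow $(n-1)$-space is skew to some $B_i$.
\end{lemma}

\begin{proof}
Let $V=\mathbb{F}_q^{2n+1}$ be the underlying vector space. For a subspace $U$, let $\widehat U$ be the wedge product of some basis of $U$. An $(n-1)$-space $A$ meets an $n$-space $B$ if and only if their bases together are linearly dependent, that is, if and only if $\widehat A\wedge\widehat B=0$.

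The vectors $\widehat B$ with $B\in\cB$ lie in the vector space $\bigwedge^{n+1}V$ of dimension $\binom{2n+1}{n}$. Choose among them a basis $\widehat B_1,\dots,\widehat B_m$ of their span. If $A$ meets $B_1,\dots,B_m$, then the linear map $x\mapsto\widehat A\wedge x$ vanishes on this span. So $A$ meets every member of $\cB$ and is red.
\end{proof}

\begin{lemma}\label{L:skew}
Let $B_0\in\cB$. At most $[n]\Gauss{2n-1}{n-1}$ different $n$-spaces $B$ appear in flags $(A,B)\in\F$ with $A\cap B_0=\emptyset$.
\end{lemma}

\begin{proof}
Fix $A_0$ with $(A_0,B_0)\in\F$. By Lemma~\ref{L:point}, each such $B$ meets $B_0$ in one of the $[n]$ points of $A_0$. Fix this point $P$, and consider two flags $(A,B)$ and $(A',B')$ that lead to it. They are not opposite, so $B\cap B'$ contains a point of $A$ or of $A'$. That point is not $P$, because $A$ and $A'$ miss $B_0$. Thus $B$ and $B'$ share a line on $P$. In the quotient at $P$, the $n$-spaces that lead to $P$ therefore form a set $\cC$ of pairwise meeting $(n-1)$-spaces of $\PG(2n-1,q)$.

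We finish with the classical averaging proof of $|\cC|\leq\Gauss{2n-1}{n-1}$. The one-dimensional subspaces of $(\mathbb{F}_{q^n})^2$, viewed over $\mathbb{F}_q$, are $q^n+1$ pairwise skew $(n-1)$-spaces of $\PG(2n-1,q)$. Every image of this spread under $\mathrm{PGL}(2n,q)$ has at most one member in $\cC$. The group is transitive on $(n-1)$-spaces, so averaging over it gives $|\cC|\leq\Gauss{2n}{n}/(q^n+1)=\Gauss{2n-1}{n-1}$.
\end{proof}

\begin{prop}\label{P:few}
If no point lies on all members of $\cB$ and no hyperplane contains all members of $\cA$, then $|\F|=\OO(q^{n^2+n-2})$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:red}, the number of flags with a red member is $[n+1]\cdot\OO(q^{n^2-2})=\OO(q^{n^2+n-2})$.

In every other flag $(A,B)\in\F$ both members are yellow. As $A$ is yellow, it is skew to one of the spaces $B_1,\dots,B_m$ of Lemma~\ref{L:basis}. Lemma~\ref{L:skew} then leaves at most $m[n]\Gauss{2n-1}{n-1}$ choices for $B$. As $B$ is yellow, Lemma~\ref{L:point} leaves at most $[n]$ choices for $A$ once $B$ is chosen. So the number of these flags is at most
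\[
\binom{2n+1}{n}[n]^2\,\Gauss{2n-1}{n-1},
\]
which has degree $2(n-1)+n(n-1)=n^2+n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If a hyperplane contains all members of $\cA$, or a point lies on all members of $\cB$, then Proposition~\ref{P:many} or its dual gives (a) or (b). Otherwise Proposition~\ref{P:few} gives (c).

For large $q$ the three cases exclude each other. In (a) and (b) we have $|\F|\geq\Gauss{2n}{n-1}[n+1]\geq q^{n^2+n-1}$, which rules out (c). Finally, $f(n,q)$ has degree $n^2-n-1$ and $\Gauss{2n-1}{n-1}$ has degree $n^2-n$, so the size in (a) exceeds the bound in (b).
\end{proof}

\end{document}
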